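\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\reals{{\mathbb R}}
\def\cplx{{\mathbb C}}
\def\F{{\mathbb F}}
\def\C{{\mathcal C}}
\def\W{{\mathcal W}}
\def\mm{{\mathfrak m}}

\begin{document}

\title{Improved bounds for incidences between points and lines\\ on a two-dimensional variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $m$ points and $n$ lines in $\reals^d$, lying on an algebraic surface of degree $D$ that contains no 2-flat, have
$$
O\left(m^{3/5}n^{2/5}D^{2/5}+m^{1/2}\min\{n,D^2\}^{3/4}+m+n\right)
$$
incidences. This improves the bound $O(m^{1/2}n^{1/2}D^{1/2}+m+n)$ of Sharir and Solomon and, for $n\ge D^{7/3}$, determines exactly when the number of incidences must be linear. When the ruled components of the surface have bounded degree, we replace the first term by $m^{2/3}n^{1/3}D^{1/3}+m^{1/2}n^{1/2}D^{1/3}$, and show that the resulting bound is tight for all $m$ and all $n\ge D^{4/3}$.
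\end{abstract}

\section{Introduction}

For a set $P$ of $m$ points and a set $L$ of $n$ lines in $\reals^d$, write $I(P,L)$ for the number of pairs $(q,\ell)\in P\times L$ with $q\in\ell$. Szemer\'edi and Trotter~\cite{SzT} proved that $I(P,L)=O(m^{2/3}n^{2/3}+m+n)$, and planar configurations attain this bound. Guth and Katz showed that lines that do not cluster in planes have fewer incidences.

\begin{theorem}[Guth and Katz~\cite{GK}]\label{th:gk}
If $d=3$ and every plane contains at most $s$ lines of $L$, then
$I(P,L)=O\left(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}s^{1/3}+m+n\right)$.
\end{theorem}

Sharir and Solomon~\cite{SS,SS2} considered points and lines on a two-dimensional variety $V$ of degree $D$ that contains no 2-flat.\footnote{Components and degrees refer to the complex variety, and $D$ is the sum of the degrees of the components. Components that are curves or non-real planes contain at most $D$ real lines altogether. These can be added to the set $L_0$ in Section~\ref{sec:proof}, so we ignore such components.} With $s\le D$ bounding the number of lines in a 2-flat, they obtained
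\begin{equation}\label{eq:ss}
I(P,L)=O\left(m^{1/2}n^{1/2}D^{1/2}+m^{2/3}\min\{n,D^2\}^{1/3}s^{1/3}+m+n\right),
\end{equation}
and left open whether this is tight. We know of no later improvement. The second term is at most $m^{2/3}(nD)^{1/3}\le (mnD)^{1/2}+m$, so (\ref{eq:ss}) is equivalent to $I(P,L)=O((mnD)^{1/2}+m+n)$, and we do not use the parameter $s$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\reals^d$, all contained in a two-dimensional variety $V$ of degree $D$ that contains no 2-flat. Then
\begin{equation}\label{eq:main}
I(P,L)=O\left(m^{3/5}n^{2/5}D^{2/5}+m^{1/2}\min\{n,D^2\}^{3/4}+m+n\right),
\end{equation}
with an absolute constant of proportionality.
\end{theorem}

If the ruled components of $V$ have bounded degree, we can determine the exact order of magnitude. There may be any number of such components, and the other components are unrestricted. Put
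$$
\Phi(m,n,D)=m^{2/3}n^{1/3}D^{1/3}+m^{1/2}n^{1/2}D^{1/3}+m^{1/2}\min\{n,D^2\}^{3/4}+m+n .
$$

\begin{theorem}\label{th:tight}
(a) In the setting of Theorem~\ref{th:main}, if every ruled irreducible component of $V$ has degree at most $\Delta$, then $I(P,L)=O(\Phi(m,n,D))$, with a constant that depends only on $\Delta$.

\noindent (b) For all $m\ge1$, $D\ge2$ and $n\ge D^{4/3}$, there are $m$ points and $n$ lines with $\Omega(\Phi(m,n,D))$ incidences on a surface in $\reals^3$, of degree at most $D$, that contains no plane and whose ruled components are quadrics.
\end{theorem}

\begin{corollary}\label{cor:linear}
For $n\ge D^{7/3}$, the maximum of $I(P,L)$ in the setting of Theorem~\ref{th:main} is $O(m+n)$ if and only if $\min\{mD^{2/3}/n,\ nD/m\}=O(1)$.
\end{corollary}

Indeed, in this range the second term of (\ref{eq:main}) is at most $(mn)^{1/2}D^{1/3}\le m^{3/5}(nD)^{2/5}+n$. So Theorem~\ref{th:main} gives one direction, and Theorem~\ref{th:tight}(b) gives the other. We add three comments.

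\smallskip\noindent
(a) The bound (\ref{eq:main}) is never larger than (\ref{eq:ss}), up to a constant factor. It is asymptotically smaller whenever $n\gg D^2$ and (\ref{eq:ss}) is superlinear. For $m=n\ge D^{7/3}$, for example, $nD^{1/2}$ becomes $nD^{2/5}$. For $D^{4/3}\le n\le D^2$, Theorem~\ref{th:tight}(b) shows that Theorem~\ref{th:gk}, with $s=D$, is already tight.

\smallskip\noindent
(b) No single term can improve on $m^{3/5}n^{2/5}D^{2/5}$. Suppose that $I(P,L)=O(m^\alpha n^{1-\alpha}D^\beta+m+n)$ whenever $n$ is large in terms of $D$. For $m=nD^x$ with $-2/3<x<1$, the ratio $\Phi/(m+n)$ is unbounded, so $\alpha x+\beta\ge\max\{0,x\}$. Passing to the two endpoints gives $\alpha x+\beta\ge\frac35x+\frac25$ on the whole interval.

\smallskip\noindent
(c) We expect that $O(\Phi)$ holds without the assumption on the components, but we have not proved this. For general surfaces, our upper and lower bounds differ by a factor of $O(D^{1/15})$.

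\smallskip
The proof of Theorem~\ref{th:main} uses polynomials in a point and a direction, and expands them along the lines through a point. This idea comes from Lewko's proof of the Szemer\'edi--Trotter theorem over arbitrary fields~\cite{Lew}; see also Miao and Xie~\cite{MX}. As in~\cite{two}, we count the resulting high-order zeros on one line at a time. In three dimensions we need two such polynomials, meeting transversally. We obtain them by a differentiation argument of the kind used in zero estimates~\cite{Phi}; related coverings by complete intersections appear in~\cite{Wal,TYZ}. Theorem~\ref{th:tight}(a) also uses Guth's partitioning theorem~\cite{Guth} and a reduction modulo a large prime. The lower bounds are built from grids in the manner of Elekes~\cite{El}.

\section{Proof of Theorem~\ref{th:main}}

We work in $\cplx^3$ until the last two paragraphs of this section.

\subsection{Preliminaries: Families of lines}

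\paragraph{Rulings and flags.}
We identify $\ell=(a,b,u,v)\in\cplx^4$ with the line $\ell(t)=(a+tu,\,b+tv,\,t)$. A \emph{ruling} is an irreducible curve $\sigma\subset\cplx^4$ on which neither $u$ nor $v$ is constant, and whose lines sweep a surface $W_\sigma$ other than a plane. The lines meeting a given line satisfy a quadratic equation, so $\deg W_\sigma\le2\deg\sigma$. A \emph{family} $\Sigma$ is a finite union of rulings, and its degree is its degree as a curve in $\cplx^4$. A \emph{flag} is a pair $(\ell,t)\in\Sigma\times\cplx$; it lies \emph{over} the point $\ell(t)$.

Let $\ell$ be a non-singular point of $\Sigma$, let $s$ be a local parameter there, and put $\phi(s,t)=\ell_s(t)$. The flag $(\ell,t)$ is \emph{regular} if one of
\begin{equation}\label{eq:dets}
\det(\phi_s,\phi_t,\phi_{st})=\pm(a'v'-b'u'),\qquad \det(\phi_s,\phi_t,\phi_{ss})
\end{equation}
is nonzero there. All other flags are irregular. Near a regular flag, $\phi$ parametrizes a smooth surface germ, the \emph{sheet} of the flag. Its second fundamental form is nonzero and vanishes in the direction of $\ell$. If the first determinant vanishes at $\ell$, then the tangent plane is constant along $\ell$. A ruling on which it vanishes identically is \emph{developable}.

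\begin{lemma}\label{le:reg}
Let $\Sigma$ be a family of degree $D$.
(a) All but $O(D^2)$ lines of $\Sigma$ have at most two irregular flags.
(b) At most two regular flags over a point have sheets with a given 2-jet.
\end{lemma}

\begin{proof}
A nonzero binary quadratic form has at most two null directions, which gives (b).

For (a), a generic projection to the plane shows that $\Sigma$ has $O(D^2)$ singular points. The determinants (\ref{eq:dets}) have degree at most two in $t$, so it remains to count the lines of a ruling $\sigma$ on which both vanish identically. Take the equations of three generic plane projections of $\sigma$. The cross product of their gradients is a vector field of degree $O(\deg\sigma)$, tangent to $\sigma$ and generically nonzero on it. Using it in place of $\partial_s$ turns the coefficients of (\ref{eq:dets}) into polynomials of degree $O(\deg\sigma)$ that vanish at the lines in question. They do not all vanish on $\sigma$, since $W_\sigma$ is not a plane. By B\'ezout's theorem there are $O((\deg\sigma)^2)$ such lines.
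\end{proof}

\paragraph{Sparse families.}
For $k,r\ge1$, we call $\Sigma$ \emph{$(k,r)$-sparse} if there is an algebraic set $E$ of flags such that
\begin{itemize}
\item all but finitely many lines of $\Sigma$ have at most $k$ flags in $E$, and
\item over all but finitely many points of $\cplx^3$ there are at most $r$ flags outside $E$.
\end{itemize}
It suffices to find a constructible $E$, because its closure adds only finitely many flags. If the rulings of $\Sigma$ are divided into $(k,r_i)$-sparse families, then $\Sigma$ is $(k,\sum r_i)$-sparse. The definition places no bound on the number of exceptions, and the next lemma shows that none is needed.

\begin{lemma}\label{le:red}
Let $\Sigma$ be a $(k,r)$-sparse family of degree $D$. After $O(D^2)$ lines are removed from $\Sigma$, any $m$ points and any $n$ of the remaining lines have $O(kn+rm+m^{2/3}D)$ incidences.
\end{lemma}

\begin{proof}
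Remove the exceptional lines of Lemma~\ref{le:reg}(a). Let $E'$ be the union of the components of $E$ that dominate a ruling. A non-constant holomorphic map from a curve branch to a smooth curve is open, so \emph{every} remaining line has at most $k$ flags in $E'$. Call an incidence \emph{free} if its flag is regular and not in $E'$. At most $(k+2)n$ incidences are not free.

Consider the sheets of the $\rho_q$ free incidences at a point $q$. An irreducible curve germ at $q$ lies in at most $r+1$ of them. Indeed, its lift to such a sheet is not contained in $E$, unless the germ is the line of that sheet; and over a general point of the germ there are at most $r$ flags outside $E$. Also, two sheets with different 2-jets share at most two curve germs, since they are graphs of functions whose difference vanishes to order at most two.

Suppose that $\rho_q\ge12r$. Choose a sheet, a second sheet with a different 2-jet, and a third that contains none of the curve germs common to the first two. By Lemma~\ref{le:reg}(b), there are $\Omega(\rho_q^3)$ such choices. Each gives an isolated solution in $\Sigma^3\times\cplx$ of the four quadratic equations $\ell_1(t)=\ell_2(t)=\ell_3(t)$. There are at most $16D^3$ isolated solutions~\cite[Example 12.3.1]{Fu}. Hence these points satisfy $\sum\rho_q^3=O(D^3)$, and so $\sum\rho_q=O(m^{2/3}D)$ by H\"older's inequality. The other points have at most $12rm$ free incidences.
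\end{proof}

The following simple bound is a form of the argument behind (\ref{eq:ss}).

\begin{lemma}\label{le:weak}
If the surface swept by $\Sigma$ has degree $O(kr)$, then $\Sigma$ is $(O(k),O(r))$-sparse.
\end{lemma}

\begin{proof}
Let $h$ be the square-free equation of the surface. Let $E$ consist of the irregular flags and the flags over points where $h$ has multiplicity at least $r+1$. On all but finitely many lines of $\Sigma$, some partial derivative of $h$ is not identically zero. It vanishes to order at least $r$ at each of these points, so the line contains $O(k)$ of them. Any other point lies on at most $r+1$ distinct sheets, and we apply Lemma~\ref{le:reg}(b).
\end{proof}

\paragraph{Transversal equations.}
Two polynomials $F,G$ on $\cplx^5$ are \emph{transversal along} an irreducible surface if they vanish on it and their gradients are independent at its general point. The next lemma is proved in the appendix.

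\begin{lemma}\label{le:trans}
Let $F,G$ be coprime polynomials on $\cplx^5$, and let $\W$ be a finite set of irreducible surfaces in their common zero set $Z(F,G)$. Then $\W$ can be divided into classes $\W_i$, with polynomials $F_i,G_i$ that are transversal along every member of $\W_i$, so that
$\sum_i\deg F_i\deg G_i=O(\deg F\deg G)$.
\end{lemma}

We will also use the fact that, in five variables, the polynomials of degree at most $T$, modulo the multiples of a polynomial of degree $\alpha$, form a space of dimension
\begin{equation}\label{eq:dim}
\Omega\left(\min\{\alpha,T+1\}\,(T+1)^4\right).
\end{equation}

\subsection{The proof}\label{sec:proof}

Fix a family $\Sigma$ and an integer $k\ge1$. We want polynomials whose degree in the point is $k$ times their degree in the direction. To this end we write $u=X^k$, $v=Y^k$, and associate with each ruling the surface
$$
\hat\sigma=\{(x,y,t,X,Y)\in\cplx^5 \mid (x-tX^k,\,y-tY^k,\,X^k,\,Y^k)\in\sigma\}.
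$$
A line $(a,b,u,v)$ with $uv\ne0$ has $k^2$ \emph{lifts} $(a,b,X,Y)$.

Apply a shear that adds generic constants to $u$ and $v$. Then, on every ruling, each of $u,v$ has a simple zero at which the other is nonzero. By Kummer theory, $\hat\sigma$ is irreducible and the monomials $X^iY^j$, for $0\le i,j<k$, are independent over the function field of $\sigma\times\cplx$. Expanding in these monomials gives two facts.
\begin{itemize}
\item[(H1)] A polynomial of degree less than $k$ that vanishes on $\hat\sigma$ is divisible by the equation of $W_\sigma$.
\item[(H2)] Vanishing on $\hat\sigma$ imposes at most $k^2(T+1)^2\deg\sigma$ linear conditions on polynomials of degree at most $T$.
\end{itemize}
For (H2), note that the coefficient of $X^iY^jt^l$, for $l\le T$, is a polynomial of degree at most $T$ on the curve $\sigma$.

\begin{lemma}\label{le:key}
Suppose that $F$ and $G$, of degrees $\alpha$ and $\beta$ with $k\le\alpha\le\beta$, are transversal along $\hat\sigma$ for every ruling $\sigma$ of $\Sigma$. Then $\Sigma$ is $(O(k),O(\alpha\beta/k^2))$-sparse.
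\end{lemma}

\begin{proof}
\emph{Step 1: Motions of a line.}
Fix a lift $(a,b,X,Y)$ of a line $\ell$. For a tangent vector $\xi\in\cplx^4$ at this lift, let $F_\xi(t)$ be the derivative of $F(a+tX^k,b+tY^k,t,X,Y)$ in the direction $\xi$. It is linear in $\xi$ and has degree at most $\alpha$ in $t$. Define $G_\xi$ in the same way, and put
$$
K=\{\xi\mid F_\xi\equiv G_\xi\equiv0\}.
$$
After discarding finitely many lines, we may assume that $uv\ne0$, that $\ell$ has at most two irregular flags, and, by transversality, that $\dim K\le2$ and $F_\xi\not\equiv0$ for some $\xi$.

Since $uv\neq0$, we can identify $\xi$ with the induced motion $\xi(t)=(\dot a+t\dot u,\ \dot b+t\dot v)$ of $\ell$. The motions that fix the point $\ell(\tau)$ form the plane $R_\tau=\{(t-\tau)e\mid e\in\cplx^2\}$, and any two of these planes span $\cplx^4$. Call the lift \emph{degenerate} if $K\cap R_\tau\ne0$ for at least three values of $\tau$. In that case $K$ is spanned by some $(t-\tau_1)e_1$ and $(t-\tau_2)e_2$, and the third value forces $e_1$ and $e_2$ to be parallel. Thus
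\begin{equation}\label{eq:K}
K=\{(c_0+c_1t)e\mid c_0,c_1\in\cplx\}\qquad\text{for some } e\ne0 .
\end{equation}
The tangent vector of $\Sigma$ belongs to $K$. Hence the tangent plane of every sheet along $\ell$ is spanned by $(u,v,1)$ and $(e,0)$, and $a'v'=b'u'$ at $\ell$. Discarding finitely many more lines, we may assume that degenerate lifts occur only in developable rulings.

\smallskip\noindent\emph{Step 2: The set $E$.}
Put $J_F=\lceil\alpha/k\rceil+3$ and $J_G=\lceil\beta/k\rceil+3$. Call $\tau$ \emph{special} for a lift if one of the following holds.
\begin{itemize}
\item[(i)] Some nonzero $F_\xi$ vanishes at $\tau$ to order at least $J_F$, or some nonzero $G_\xi$ vanishes there to order at least $J_G$.
\item[(ii)] $F_\xi\equiv0$ for all $\xi\in R_\tau$.
\item[(iii)] The lift is not degenerate, and $K\cap R_\tau\ne0$.
\end{itemize}
The polynomials $F_\xi$ form a space of dimension at most four. Its Wronskian is nonzero and has degree at most $4\alpha$. It vanishes to order at least $J_F-3\ge\alpha/k$ wherever a nonzero member vanishes to order $J_F$. The same reasoning applies to $G$, so (i) holds for at most $8k$ values. Condition (ii) holds for at most one value, and (iii) for at most two.

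Let $E$ consist of the flags of the discarded lines, the irregular flags, and the flags $(\ell,\tau)$ such that $\tau$ is special for at least half of the lifts of $\ell$. This set is constructible, and contains $O(k)$ flags of each line that was not discarded.

\smallskip\noindent\emph{Step 3: Flags over a point.}
Fix $q=(x_0,y_0,\tau)$ and any finite set of flags over $q$ outside $E$. Let $Q\subset\cplx^2$ be the set of points $(X,Y)$ given by those lifts of their lines for which $\tau$ is not special. Each flag contributes at least $k^2/2$ points, so it suffices to show that $|Q|=O(\alpha\beta)$ for all but finitely many $q$. Expand
$$
F(x_0+zX^k,\ y_0+zY^k,\ \tau+z,\ X,\ Y)=\sum_j f_j(X,Y)z^j ,
$$
and define $g_j$ from $G$ in the same way. All these polynomials vanish on $Q$. For $j<J_F$ we have $\deg f_j\le\alpha+jk\le5\alpha$, and for $j<J_G$ we have $\deg g_j\le5\beta$. Tangent vectors at a point of $Q$ correspond to motions $\xi\in R_\tau$. The derivative of $f_j$ in such a direction is the $j$-th Taylor coefficient of $F_\xi$ at $\tau$, and similarly for $g_j$.

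Let $f$ be a generic linear combination of the $f_j$ with $j<J_F$. Let $g$ be a generic combination of these and of the $g_j$ with $j<J_G$. Since (i) and (ii) fail, $\nabla f\ne0$ at every point of $Q$. By B\'ezout's theorem, $\nabla f$ and $\nabla g$ are independent at no more than $25\alpha\beta$ points of $Q$.

Let $Q'$ be the rest of $Q$. At a point of $Q'$, the tangent vector $\xi$ of the curve $Z(f)$ annihilates all these $f_j$ and $g_j$. Since (i) fails, $\xi\in K$, and since (iii) fails, the lift is degenerate. By (\ref{eq:K}), the motion $\xi$ rotates the line within the tangent plane of its sheet.

\smallskip\noindent\emph{Step 4: Degenerate lifts.}
Let $\Gamma$ be the singular locus of the surface swept by $\Sigma$. If $q\notin\Gamma$, there are at most two regular flags over $q$, and $|Q|\le2k^2$. The preimage of $\Gamma$ in $\Sigma\times\cplx$ has finitely many isolated points. So, excluding finitely many $q$, we may assume that $\Gamma$ is a smooth curve near $q$ and lies in every sheet at $q$. At most one line is tangent to $\Gamma$ at $q$, and we remove its lifts from $Q'$.

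We claim that, for all but finitely many $q\in\Gamma$, distinct regular flags over $q$ have distinct tangent planes, provided that their lines lie in developable rulings and are not tangent to $\Gamma$. Otherwise there would be a curve of offending pairs $\ell_1(s)\ne\ell_2(s)$, over a moving point $q(s)$, with a common tangent plane $Z(\Pi_s)$, where $\Pi_s$ is an affine function. Both lines move, since they are not tangent to $\Gamma$. The plane moves too, since no ruling is planar. The tangent plane is constant along $\ell_i(s)$, so differentiating $\Pi_s(\ell_i(s)(t))=0$ in $s$ shows that $\Pi_s'$ vanishes on $\ell_i(s)$. For general $s$, both lines then equal $Z(\Pi_s,\Pi'_s)$, a contradiction.

Let $\psi_1,\psi_2$ be independent linear forms that vanish on the tangent direction of $\Gamma$ at $q$, evaluated at $(X^k,Y^k,1)$. At a point of $Q'$, the ratio $[\psi_1:\psi_2]$ specifies the tangent plane of the sheet. By Step 3, this ratio is stationary along $Z(f)$ at that point. Hence $Q'\subset Z(h)$, where
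$$
h\,dX\wedge dY=df\wedge(\psi_1\,d\psi_2-\psi_2\,d\psi_1),\qquad \deg h\le7\alpha .
$$
The components of $Z(f)$ that are not contained in $Z(h)$ carry at most $35\alpha^2$ points of $Q'$. On any other component $B$ that meets $Q'$, the ratio is constant. By the claim, the points of $B\cap Q'$ are then lifts of a single line. These lifts form a $k\times k$ Cartesian product, so $B$ contains at most $k\deg B$ of them. Altogether, $|Q'|\le35\alpha^2+5\alpha k=O(\alpha\beta)$.
\end{proof}

\begin{proposition}\label{pr:sparse}
Let $\Sigma$ be a family of degree at most $D$, and let $k\ge1$ be an integer.

\noindent(a) $\Sigma$ is $\big(O(k),\,O(1+(D/k)^{2/3})\big)$-sparse.

\noindent(b) If $\Sigma$ lies in a hypersurface of degree at most $A$ in $\cplx^4$, it is $\big(O(k),\,O(A^2+\sqrt{AD/k})\big)$-sparse.
\end{proposition}

\begin{proof}
There is a nonzero polynomial of some degree $\alpha$ that vanishes on all the surfaces $\hat\sigma$. In (a), counting coefficients and using (H2) gives $\alpha=O((k^2D)^{1/3})$. In (b), we pull back the equation of the hypersurface and get $\alpha\le(k+1)A$. It therefore suffices to show that $\Sigma$ is $(O(k),O(r))$-sparse, where
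$$
r=1+\alpha^2/k^2+\sqrt{\alpha D}/k .
$$

Assign each ruling $\sigma$ to an irreducible factor that vanishes on $\hat\sigma$. Suppose that the $j$-th factor has degree $a_j$ and receives rulings of total degree $D_j$. By (\ref{eq:dim}) and (H2), some polynomial of degree $T_j=O(a_j+k\sqrt{D_j/a_j})$ vanishes on their surfaces and is not divisible by that factor. The Cauchy--Schwarz inequality gives $\sum a_jT_j=O(k^2r)$. Applying Lemma~\ref{le:trans} to each of these pairs, we divide the rulings into classes with transversal pairs of degrees $\alpha_i\le\beta_i$, where $\sum\alpha_i\beta_i=O(k^2r)$.

By Lemma~\ref{le:key}, the classes with $\alpha_i\ge k$ together form an $(O(k),O(r))$-sparse family. If $\alpha_i<k$, then by (H1) the class sweeps a surface of degree at most $\alpha_i$. Moreover $\beta_i\ge k$, since two multiples of the equation of $W_\sigma$ cannot be transversal along $\hat\sigma$. So these classes together sweep a surface of degree at most $\sum\alpha_i\beta_i/k=O(kr)$, and Lemma~\ref{le:weak} applies to them.
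\end{proof}

\begin{theorem}\label{th:cplx}
Let $V\subset\cplx^3$ be a surface of degree $D$ that contains no plane, and let $P$ and $L$ be sets of $m$ points and $n$ lines on $V$. There is a set $L_0\subseteq L$ of $O(D^2)$ lines such that
$$
I(P,L\setminus L_0)=O\left(m^{3/5}n^{2/5}D^{2/5}+m+n\right).
$$
\end{theorem}

\begin{proof}
If $n\le D^2$, take $L_0=L$. Otherwise we use the following classical facts about an irreducible surface of degree $e\ge2$; see~\cite{Kol,SS}. If it is not ruled, it contains $O(e^2)$ lines. If it is ruled, its lines, with at most two exceptions, form an irreducible curve of degree $e$ in Pl\"ucker space, or two such curves in the case of a smooth quadric.

Place in $L_0$ the lines of the non-ruled components and the exceptional lines, and apply a generic projective transformation. Each ruled component now meets the plane at infinity in an irreducible curve other than a line, so neither $u$ nor $v$ is constant on its generators. Since $(1,a,b,u,v,av-bu)$ are Pl\"ucker coordinates, the remaining lines lie in a family $\Sigma$ of degree at most $2D$.

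Apply Proposition~\ref{pr:sparse}(a) with $k=\lceil(m/n)^{3/5}D^{2/5}\rceil$, and then Lemma~\ref{le:red}, adding the removed lines to $L_0$. We get
$$
I(P,L\setminus L_0)=O\left(kn+m(D/k)^{2/3}+m+m^{2/3}D\right).
$$
This proves the theorem, because $m^{2/3}D\le m^{2/3}(nD)^{1/3}\le m^{3/5}(nD)^{2/5}+m$.
\end{proof}

\paragraph{The removed lines.}
Now let $P$ and $L$ be real. A plane meets $V$ in a curve of degree at most $D$, so it contains at most $D$ lines of $L$. As $|L_0|=O(\min\{n,D^2\})$, Theorem~\ref{th:gk} gives
\begin{equation}\label{eq:L0}
I(P,L_0)=O\left(m^{1/2}\min\{n,D^2\}^{3/4}+m^{2/3}n^{1/3}D^{1/3}+m+n\right).
\end{equation}
Together with Theorem~\ref{th:cplx}, this proves Theorem~\ref{th:main} for $d=3$.

\paragraph{Higher dimensions.}
A generic projection to $\reals^3$ keeps the points and the lines distinct and preserves incidences. It maps each component of $V$ birationally onto a surface of the same degree, which is therefore not a plane. This completes the proof of Theorem~\ref{th:main}.\qed

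\section{Proof of Theorem~\ref{th:tight}}

\subsection{The upper bound}

In this subsection the constants may depend on $\Delta$. We need a planar bound of Szemer\'edi--Trotter strength for algebraic curves. Bounds such as that of Sharir and Zahl~\cite{SZ} are too weak for this purpose, so we prove the following lemma in the appendix.

\begin{lemma}\label{le:plane}
Let $\C$ be a set of at most $D$ irreducible curves of degree at most $\Delta$ in $\cplx^2$, let $Q$ be a finite set of points, and let $k\ge D^{1/3}$. The number of pairs $(q,C)\in Q\times\C$ in which $q$ is a non-singular point of $C$ is $O\big(k|\C|+(1+\sqrt{D/k})|Q|\big)$.
\end{lemma}

\begin{proposition}\label{pr:bounded}
A family of at most $D$ rulings, each of degree at most $\Delta$, is $(O(k),O(r))$-sparse for every $k\ge D^{1/3}$, with $r=1+\sqrt{D/k}$.
\end{proposition}

\begin{proof}
Consider the distinct surfaces $W$ swept by the rulings, and the irreducible curves $\gamma$ that lie in at least two of them. All these have bounded degree. Join $W$ to $\gamma$ if $\gamma$ lies in $W$ but not in its singular locus. A generic plane cuts the surfaces in distinct irreducible curves. Choosing one point of each $\gamma$ in that plane turns the edges into pairs counted by Lemma~\ref{le:plane}.

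It follows that every nonempty subgraph has a surface with $O(k)$ neighbors or a curve with $O(r)$ neighbors. Delete such vertices one at a time, and assign each edge to the endpoint deleted first. Each surface receives $O(k)$ edges and each curve receives $O(r)$.

Put a flag of $\sigma$ in $E$ if it lies over the singular locus of $W_\sigma$, or over a curve whose edge to $W_\sigma$ is assigned to $W_\sigma$. All but finitely many lines have $O(k)$ flags in $E$. With finitely many exceptions, a point that lies on several surfaces lies on a single curve $\gamma$, and only on surfaces that contain $\gamma$. The flags over it outside $E$ therefore come from $O(r)$ surfaces, each non-singular at the point. Finally, a non-singular point of $W$ lies on at most $\deg W$ lines of $W$, since they all lie in the tangent plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tight}(a)]
We reduce to $d=3$ as before. A non-ruled component remains non-ruled, because the general line of a ruled image would lift to a curve of degree one. By (\ref{eq:L0}), we may assume that $n>D^2$, and we may discard any $O(D^2)$ lines. In particular $m^{2/3}D\le\Phi$. After a generic real projective transformation, $L$ lies in a family of $O(D)$ rulings of degree at most $\Delta$.

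If $m\ge n$, apply Proposition~\ref{pr:bounded} and Lemma~\ref{le:red} with $k=\Theta((m/n)^{2/3}D^{1/3})$. This gives $O(m^{2/3}(nD)^{1/3}+m)$ incidences.

If $m<n$, put
$$
k=\lceil(m/n)^{1/2}D^{1/3}\rceil,\qquad A=\lceil D^{1/3}/k\rceil,\qquad\text{so that } kA=\Theta(D^{1/3}).
$$
Guth's theorem~\cite[Theorem 0.3]{Guth} states, for $N$ curves of bounded complexity in $\reals^4$, that there is a nonzero polynomial $f$ of degree at most $A$ such that each cell (connected component) of $\reals^4\setminus Z(f)$ meets $O(N/A^3)$ of them. We apply it to the real parts of the rulings. There are $O(A^4)$ cells, and each meets $O(k^3)$ rulings. By Proposition~\ref{pr:bounded}, these rulings form an $(O(k),O(k))$-sparse family.

Let the $i$-th cell contain $n_i$ lines of $L$, and let these lines contain $m_i$ points of $P$. The lines through a point form a 2-flat in $\reals^4$, which meets $O(A^2)$ cells, so $\sum m_i=O(mA^2)$. Apply Lemma~\ref{le:red} in each cell. This discards $O(A^4k^6)=O(D^2)$ lines, and by H\"older's inequality the others have
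$$
\sum_iO\left(kn_i+km_i+m_i^{2/3}k^3\right)=O\left(kn+kA^2m+m^{2/3}k^3A^{8/3}\right)=O\left(kn+\frac{mD^{2/3}}k+m^{2/3}D\right)
$$
incidences.

It remains to treat the lines in $Z(f)$. The rulings not contained in $Z(f)$ meet it in $O(AD)$ lines, which we discard. The rulings contained in $Z(f)$ form an $(O(k),O(D^{2/3}/k))$-sparse family, by Proposition~\ref{pr:sparse}(b), so Lemma~\ref{le:red} gives the same bound for them. By the choice of $k$, this bound is $O(\Phi)$.
\end{proof}

\subsection{The lower bound}

It suffices to attain each term of $\Phi$ when that term is the largest. We may use $O(m)$ points, $O(n)$ lines and degree $O(D)$, because scaling the parameters by constants changes $\Phi$ by a constant factor, and extra points and lines can be placed on one more quadric. A quadratic cone gives $\Omega(m+n)$, so we assume that $\Phi/(m+n)$ is large. Write $[j]=\{1,\ldots,j\}$.

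\paragraph{The term $m^{2/3}n^{1/3}D^{1/3}$.}
Take $\Theta(mD/n)$ points and $D$ non-vertical lines in the plane that attain the Szemer\'edi--Trotter bound. For $j\le n/D$, place a copy in the plane $t=j$, translated by $j^2$ in the $y$-direction. The copies of a line $y=cx+c'$ lie on the quadric $y=cx+c'+t^2$. The number of incidences is $\Omega\big((n/D)(mD^2/n)^{2/3}\big)$, as required.

\paragraph{The term $m^{1/2}n^{1/2}D^{1/3}$.}
Here $nD^{-2/3}\le m\le n$. Choose integers $k=\Theta((m/n)^{1/2}D^{1/3})$ and $A=\Theta((n/m)^{1/2})$. Take the points $[2kA]\times[2k^2A]\times[k]$ and the $(kA)^4=\Theta(D^{4/3})$ lines with
$$
u\in[A],\qquad a,v\in[kA],\qquad b\in[k^2A].
$$
Each line contains $k$ of the points and lies on one of the $O(D)$ quadrics $y-tx=b+(v-a)t-ut^2$. The maps $(x,y,t)\mapsto(x+c,y+ct,t)$ preserve every one of these quadrics. We use them to make $\Theta(n/D^{4/3})$ disjoint copies of the configuration. This gives $\Theta(m)$ points, $\Theta(n)$ lines and $\Theta(kn)$ incidences.

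\paragraph{The term $m^{1/2}n_0^{3/4}$, where $n_0=\min\{n,D^2\}$.}
Here $n_0^{1/2}\le m\le n_0^{3/2}$, so there are integers $k,A\ge2$ with $k^3A^2=\Theta(m)$ and $k^2A^4=\Theta(n_0)$. The points $[2kA]^2\times[k]$ and the lines with $u,v\in[A]$ and $a,b\in[kA]$ have $k^3A^4=\Theta(m^{1/2}n_0^{3/4})$ incidences. We keep only the points that lie on a line. Put $f(x,t)=\prod_{a,u}(x-a-ut)$. The lines lie on the surface $f(x,t)=\lambda f(y,t)$, which has degree $kA^2=O(D)$.

For generic real $\lambda$, this surface has finitely many singular points in projective space. Indeed, its affine singular points lie on the curve $f_x(x,t)=f_x(y,t)=0$, each of whose components projects onto the $t$-axis. Fix $t_0$ so that $f(\cdot,t_0)$ is square-free. If $\lambda$ is not a ratio of two critical values of $f(\cdot,t_0)$, then none of these components lies in the surface. The section at infinity has, in the chart $t=1$, an equation of the form $g(x)=\lambda g(y)$, and has finitely many singular points as well.

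The surface is therefore irreducible. It contains skew lines, so it is not a cone. Every other ruled surface of degree at least three is singular along a curve, so our surface is not ruled. This completes the proof of Theorem~\ref{th:tight}.\qed

\section{Discussion}

\noindent{\bf (1)}
The main open problem is whether $I(P,L)=O(\Phi)$ on every surface without planes. For $m=n\ge D^{7/3}$, the maximum lies between $nD^{1/3}$ and $nD^{2/5}$. Our proof of the sharp bound uses the bounded degree of the rulings twice: in Lemma~\ref{le:plane}, and to ensure that the lines in one cell lie in a family of small degree.

\medskip\noindent{\bf (2)}
Theorem~\ref{th:main} implies that, for $r$ above an absolute constant, the number of points incident to at least $r$ lines of $L$ is
$$
O\left(\frac{nD}{r^{5/2}}+\frac{\min\{n,D^2\}^{3/2}}{r^2}+\frac nr\right),
$$
whereas (\ref{eq:ss}) gives $O(nD/r^2+n/r)$.

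\medskip\noindent{\bf (3)}
The real field enters the proof of Theorem~\ref{th:main} only through (\ref{eq:L0}). Over $\cplx$, Theorem~\ref{th:cplx} strengthens the corresponding statement in~\cite{SS}, which also removes $O(D^2)$ lines.

\medskip\noindent{\bf (4)}
Our examples may have many coplanar lines. We do not know the correct dependence on $s$ when $s$ is much smaller than $D$.

\appendix
\section{Deferred proofs}

\paragraph{Transversal equations.}
We use two known results. By Waldschmidt and Skoda~\cite{Wa,Sk}, if a nonzero polynomial of degree $\alpha$ on $\cplx^N$ vanishes to order at least $\mu$ on a set, then some nonzero polynomial of degree at most $N\alpha/\mu$ vanishes on that set. (The usual statement is for finite sets; the general case follows because the polynomials of bounded degree form a finite-dimensional space.) By Chardin~\cite{Ch}, a variety of pure dimension $e$ and degree $\delta$ imposes at most $\delta\binom{T+e}{e}$ conditions on polynomials of degree at most $T$.

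\begin{proof}[Proof of Lemma~\ref{le:trans}]
Let $\alpha=\deg F\le\beta=\deg G$. We prove the bound $c\alpha\beta$ by induction on $\alpha\beta$. If $F$ is constant, then $\W$ is empty. If $F$ is reducible, we divide $\W$ among its factors. So assume that $F$ is irreducible. Fix a large integer constant $n_1$, and put $n_2=n_1^2$.

Set aside the surfaces along which $F$ has order at least $n_1$. They lie in a hypersurface of degree at most $5\alpha/n_1$.

Now fix $j<n_1$, and consider the surfaces along which $F$ has order exactly $j$. Let $F^*$ be the $(j-1)$-st derivative of $F$ in a generic direction. It has order one along each of them. Put $G^*=G$ if $j=1$, and $G^*=F$ otherwise. In both cases $F^*$ and $G^*$ are coprime. For an irreducible $M\subset Z(F^*)$ on which $\nabla F^*\not\equiv0$, let $\nu(M)$ be the order of $G^*|_{Z(F^*)}$ at a general point of $M$.

Let $\theta$ be the vector field $S\nabla F^*$, for a generic skew-symmetric matrix $S$. It is tangent to $Z(F^*)$, and is a generic tangent vector at any prescribed point where $\nabla F^*\neq0$. Hence, for the finitely many $M$ considered below and for $i\le\nu(M)$, the polynomial $\theta^iG^*$ has order exactly $\nu(M)-i$ on $Z(F^*)$ along $M$. Its degree is at most $(i+1)\beta$. In particular, for each $\nu<2n_2$, the surfaces $W$ with $\nu(W)=\nu$ form a class with the transversal pair $F^*,\theta^{\nu-1}G^*$. Over all $j$ and $\nu$, the products of the degrees sum to at most $4n_1n_2^2\alpha\beta$.

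Set aside the surfaces with $\nu(W)\ge2n_2$. Some of them lie in three-dimensional components $M$ of $Z(F^*,G^*)$ with $\nu(M)>n_2$. By B\'ezout's theorem, these components have total degree at most $\alpha\beta/n_2$. For the others, let $H$ be a generic combination of the $\theta^iG^*$ with $i\le n_2$. It vanishes on no component of $Z(F^*,G^*)$ that contains $W$, and has order at least $n_2$ on $Z(F^*)$ along $W$. So $W$ is a proper component of $Z(F^*,G^*,H)$, of intersection multiplicity at least $2n_2^2$. By~\cite[Sections 12.3, 12.4]{Fu}, these surfaces have total degree at most $\alpha\beta^2/n_2$.

Vanishing on all the surfaces that were set aside thus imposes
$$
O\left(\left(\frac1{n_1}+\frac{n_1}{n_2}\right)\alpha\beta^4\right)=O\left(\frac{\alpha\beta^4}{n_1}\right)
$$
conditions on polynomials of degree at most $\beta/2$. If $n_1$ is large enough, (\ref{eq:dim}) gives such a polynomial that vanishes on them and is not divisible by $F$. By induction, these surfaces contribute at most $c\alpha\beta/2$. We may therefore take $c=8n_1n_2^2$.
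\end{proof}

\paragraph{Points and plane curves.}
We interpolate in the point and the slope, as in~\cite{Lew}, and in one more coordinate, a Fermat quotient. Fermat quotients were used as coordinates by Buium~\cite{Bu}. The derivation $\nabla$ below is an elementary instance of the constructions of Deligne and Illusie~\cite{DI} and of Ogus and Vologodsky~\cite{OV}, which Langer~\cite{La} used to prove inequalities of Bogomolov type. We need no result from these papers.

\begin{proof}[Proof of Lemma~\ref{le:plane}]
We call the pairs in the lemma incidences. We may assume that $D=|\C|$ and that $k\ge c_1D^{1/3}$, for a large constant $c_1$. If $D\le k$, B\'ezout's theorem gives at most $|Q|+\Delta^2D^2$ incidences, which suffices. Otherwise, put $N=\lceil c_0\sqrt{D/k}\rceil$, for a constant $c_0$ that is fixed before $c_1$. We show that all but $O(N^3)$ of the curves have together $O(kD+N|Q|)$ incidences. For large $c_1$ we have $N\le k$, and the exceptional curves number at most $D/2$. Repeating the argument on them and summing a geometric series then proves the lemma.

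\smallskip\noindent\emph{Step 1: Reduction modulo $p$.}
Write $f$ for the equation of a curve $C$. Choose coordinates so that $f_y\not\equiv0$ for every curve and $f_y(q)\ne0$ at every incidence. By Cassels' theorem~\cite{Ca}, a finitely generated field of characteristic zero embeds in ${\mathbb Q}_p$ for infinitely many primes $p$, with any finitely many prescribed nonzero elements becoming units. So we may assume that the configuration is defined over ${\mathbb Z}_p$, with $p$ as large as we wish. We may also assume that, modulo $p$, the points remain distinct, the curves remain distinct and absolutely irreducible, and the conditions on $f_y$ persist.

For each curve, define two elements of $\F_p[x,y,1/f_y]$ by
$$
z_C=\left(-\frac{f_x}{f_y}\right)^p,\qquad
w_C=\frac1{f_y^p}\left(\frac{f(x,y)^p-f(x^p,y^p)}p \bmod p\right).
$$
Differentiation gives $dz_C=0$ and
\begin{equation}\label{eq:dw}
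dw_C\equiv z_Cx^{p-1}dx-y^{p-1}dy \pmod{f^{p-1}} .
\end{equation}
For $H\in\F_p[x,y,z,w]$, write $H_C=H(x,y,z_C,w_C)$.

Let $q=(x_0,y_0)$ be incident to $C$. Let $\mm$ be the maximal ideal of its reduction, and let $\zeta\in\F_p$ be the slope of $C$ there. Then $z_C\equiv\zeta\pmod{\mm^p}$. Since $f(q)=0$ in ${\mathbb Z}_p$, Taylor's formula gives
$$
w_C(q)=\zeta\,\frac{x_0^p-x_0}p-\frac{y_0^p-y_0}p .
$$
A power series is determined modulo $\mm^p$ by its constant term and by its differential modulo $\mm^{p-1}$. So (\ref{eq:dw}) yields
\begin{equation}\label{eq:local}
w_C\equiv\zeta A_q-B_q\pmod{\mm^p},
\end{equation}
where $A_q$ and $B_q$ are truncated primitives of $x^{p-1}$ and $y^{p-1}$ that depend only on $q$. From now on we work over $\F_p$.

\smallskip\noindent\emph{Step 2: Interpolation.}
Consider polynomials $F$ of degree at most $Np$ in $(x,y)$ and at most $N$ in $(z,w)$. They have at least $N^4p^2/4$ coefficients, and $f_y^{Np}F_C$ is a polynomial of degree $O(Np)$. Put $j_0=\lceil Np/k\rceil$. Requiring $f^{j_0}$ to divide $F_C$ for every curve imposes $O(Dj_0Np)=O(DN^2p^2/k)$ conditions. For large $c_0$ there is a nonzero solution $F$.

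Let $j_C\ge j_0$ be the exponent of $f$ in $F_C$, which is infinite if $F_C=0$. Put $j_1=\lfloor p/(2\Delta^2)\rfloor$.

\smallskip\noindent\emph{Step 3: Curves with $j_C<j_1$.}
Call an incidence $(q,C)$ with such a curve \emph{heavy} if the restriction of $F_C/f^{j_C}$ to $C$ vanishes at $q$ to order at least $j_C$, and \emph{light} otherwise. By B\'ezout's theorem, each curve has $O(Np/j_0)=O(k)$ heavy incidences. We show that each point $q$ has $O(N)$ light ones. By (\ref{eq:local}), there are $H_0,\ldots,H_N$, independent of $C$, such that
\begin{equation}\label{eq:span}
F_C\equiv\sum_{i=0}^N\zeta^iH_i\pmod{\mm^p}.
\end{equation}

First, the light incidences at $q$ have distinct slopes. Suppose that $C$ and $C'$ have the same slope, and that $j=j_C\le j_{C'}$. In suitable formal coordinates the two curves are $Y=0$ and $Y=\gamma X^c+\cdots$, with $\gamma\ne0$ and $c\le\Delta^2$. Give $X$ weight $1$ and $Y$ weight $c$. If $F_C$ has weighted order less than $p$, then by (\ref{eq:span}) it has the same weighted leading form as $F_{C'}$, and this form is divisible by $Y^j(Y-\gamma X^c)^j$. So in any case the weighted order is at least $\min\{p,2cj\}=2cj$. Then $F_C/Y^j$ vanishes on $C$ to order at least $cj$, and $(q,C)$ is heavy.

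Next, at a light incidence, $F_C$ has ordinary order $e<2j_C<p$ at $q$. For each $e$, let $h_e$ be the dimension of the span of the leading forms that arise in this way. By (\ref{eq:span}), $\sum_eh_e\le N+1$. Regard these forms as polynomials of degree at most $e$ in the slope. Their Wronskian is nonzero, since $e<p$, and has degree at most $eh_e$. The leading form of $F_C$ vanishes at $\zeta$ to order at least $j_C$. So the Wronskian vanishes there to order at least $j_C-N\ge j_C/2>e/4$, as $p$ is large. Hence $q$ has at most $4\sum_eh_e\le4(N+1)$ light incidences.

\smallskip\noindent\emph{Step 4: Curves with $j_C\ge j_1$.}
We show that most of these curves satisfy one differential equation of low degree. Let $\nabla=\partial_y-y^{p-1}\partial_w$. By (\ref{eq:dw}), $(\nabla H)_C\equiv\partial_y(H_C)\pmod{f^{p-1}}$ for every $H$, so $f^{j_1-i}$ divides $(\nabla^iF)_C$ for $i\le j_1$.

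Let $M$ be the span of $F,\nabla F,\nabla^2F,\ldots$ over $\F_p(x,y)$. It is invariant under $\nabla$, has dimension $\rho\le(N+1)^2$, and has the basis $F,\ldots,\nabla^{\rho-1}F$. Giving $x,y,z,w$ the weights $1,1,0,p$ shows that each $\nabla^iF$ has degree at most $2Np$ in $(x,y)$. Let $\Theta(x,y)$ be a nonzero maximal minor of the coefficient matrix of this basis; then $\deg\Theta\le2\rho Np$. We except the $O(\rho N)=O(N^3)$ curves for which $f^{j_1-\rho}$ divides $\Theta$. For any polynomial $H\in M$, Cramer's rule expresses $\Theta H$ in the basis with polynomial coefficients. Hence $H_C$ vanishes on $C$ for each remaining curve.

The derivation $\nabla^p$ annihilates $x,y,z$ and sends $w$ to $-(p-1)!=1$. Thus $\nabla^p=\partial_w$, and $M$ is invariant under $\partial_w$ and $\partial_y$. Differentiating $F$ repeatedly, we obtain a nonzero polynomial $H\in M$ with $\partial_wH=\partial_yH=0$. Since $N<p$, it has the form
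$$
H=\sum_{i<p}x^iG_i(x^p,y^p,z),\qquad\text{so that}\qquad H_C=\sum_{i<p}x^iG_i(x,y,y')^p,
$$
where $y'=-f_x/f_y$ and $\deg G_i\le2N$. As $dx\ne0$ on $C$, the functions $1,x,\ldots,x^{p-1}$ are independent over the $p$-th powers. Taking any nonzero $G=G_i$, we conclude that $G(x,y,y')=0$ on every remaining curve.

We may take $G$ square-free. We remove its factors that do not involve $z$, and except the $O(N)$ curves that they define. The resultant of $G$ and $G_z$ with respect to $z$ is then nonzero and has degree $O(N^2)$. So, with $O(N^2)$ further exceptions, $G_z(x,y,y')$ does not vanish identically on $C$, and it vanishes at only $O(N)=O(k)$ incidences of $C$. At any other incidence $(q,C)$, the slope is one of the at most $2N$ simple roots of $G(q,z)$. Such a root determines the power series solution through $q$ modulo $(x-x_0)^p$, and hence determines $C$, since $p>\Delta^2$. So these curves, too, have $O(kD+N|Q|)$ incidences.
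\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bu} A. Buium, Differential characters of abelian varieties over $p$-adic fields, \emph{Invent. Math.} 122 (1995).

\bibitem{Ca} J. W. S. Cassels, An embedding theorem for fields, \emph{Bull. Austral. Math. Soc.} 14 (1976).

\bibitem{Ch} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, \emph{Bull. Soc. Math. France} 117 (1989).

\bibitem{DI} P. Deligne and L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, \emph{Invent. Math.} 89 (1987).

\bibitem{El} G. Elekes, Sums versus products in number theory, algebra and Erd\H{o}s geometry, in \emph{Paul Erd\H{o}s and his Mathematics II}, 2002.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, Springer, 1984.

\bibitem{Guth} L. Guth, Polynomial partitioning for a set of varieties, \emph{Math. Proc. Cambridge Philos. Soc.} 159 (2015); arXiv:1410.8871.

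\bibitem{GK} L. Guth and N. H. Katz, On the Erd\H{o}s distinct distances problem in the plane, \emph{Ann. of Math.} 181 (2015).

\bibitem{Kol} J. Koll\'ar, Szemer\'edi--Trotter-type theorems in dimension 3, \emph{Adv. Math.} 271 (2015).

\bibitem{La} A. Langer, Bogomolov's inequality for Higgs sheaves in positive characteristic, \emph{Invent. Math.} 199 (2015).

\bibitem{Lew} M. Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie, The Szemer\'edi--Trotter estimate in finite field with its applications, arXiv:2609.35190.

\bibitem{OV} A. Ogus and V. Vologodsky, Nonabelian Hodge theory in characteristic $p$, \emph{Publ. Math. IH\'ES} 106 (2007).

\bibitem{Phi} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, \emph{Bull. Soc. Math. France} 114 (1986).

\bibitem{SS} M. Sharir and N. Solomon, Incidences between points and lines on a two-dimensional variety, arXiv:1502.01670.

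\bibitem{SS2} M. Sharir and N. Solomon, Incidences between points and lines on two- and three-dimensional varieties, \emph{Discrete Comput. Geom.} 59 (2018); arXiv:1609.09026.

\bibitem{SZ} M. Sharir and J. Zahl, Cutting algebraic curves into pseudo-segments and applications, \emph{J. Combin. Theory Ser. A} 150 (2017).

\bibitem{Sk} H. Skoda, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques, in \emph{Lecture Notes in Math.} 578, Springer, 1977.

\bibitem{SzT} E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry, \emph{Combinatorica} 3 (1983).

\bibitem{TYZ} J. Tidor, H.-H. H. Yu and D. Zakharov, The Erd\H{o}s distinct distances problem in $\reals^3$, arXiv:2608.14454.

\bibitem{Wa} M. Waldschmidt, Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II, in \emph{Lecture Notes in Math.} 578, Springer, 1977.

\bibitem{Wal} M. N. Walsh, The polynomial method over varieties, \emph{Invent. Math.} 222 (2020).

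\bibitem{two} \emph{A two-page proof of the Szemer\'edi--Trotter theorem in $\F^2$}, arXiv:2612.38644.

\end{thebibliography}

\end{document}
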